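\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mtil}{\widetilde{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Symp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremvoid}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\addtocounter{section}{-1}

\title[A Short Proof of Kabanov's Theorem]
{A Short Proof of Kabanov's Theorem on the Second Cohomology
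of the Moduli Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\V$ be a symplectic local system on the moduli space $\M_g$ of
curves, and let $\Mtil_g$ be the Satake compactification. Kabanov
proved that $IH^2(\Mtil_g;\V)\to H^2(\M_g;\V)$ is an isomorphism for
$g\ge 6$, using Harer's computation of the third homology of mapping
class groups. We give an elementary proof, valid for $g\ge 5$. The
obstructions to extending a class are its values on certain tori, and
the lantern relation shows that these tori are torsion in the homology
of the Torelli group. A separate short argument covers $g=4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\M_g$ be the moduli space of smooth complex projective curves of
genus $g$. Taking Jacobians places $\M_g$ inside the Satake
compactification of the moduli space of principally polarized abelian
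varieties, and we write $\Mtil_g$ for its closure there. A finite
dimensional rational representation $V$ of $\Symp_{2g}$ defines an
orbifold local system $\V$ on $\M_g$. Such local systems are called
{\it symplectic}. We prove the following.

\begin{theoremvoid}
(cf.~Th.~\ref{thm:main}) For every symplectic local system $\V$,
restriction
$$
IH^k(\Mtil_g;\V)\to H^k(\M_g;\V)
$$
is bijective if $k=0$ and $g\ge1$, if $k=1$ and $g\ge 3$, and if $k=2$
and $g\ge 5$.
\end{theoremvoid}

With $g\ge6$ in the last case, this is the main theorem of Kabanov
\cite{kabanov}. It implies that $H^2(\M_g;\V)$ is pure, and Hain used
this to prove that the Malcev Lie algebra of the Torelli group is
quadratically presented \cite{hain:lietor}.

We know of no proof other than Kabanov's. He describes the link of the
codimension two boundary stratum as a quotient of a unit tangent
bundle, splits $V$ under $\operatorname{SL}_2\times\Symp_{2g-2}$, and
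compares three Leray spectral sequences. Schur's lemma disposes of all
summands but one. The last requires Harer's theorem that the mapping
class group of a surface of genus at least five with two boundary
components has no rational homology in degree three. Much more is now
known about cohomology in degree two. In particular, Minahan and Putman
\cite{minahan:putman} have determined the second rational homology of
the Torelli group for $g\ge6$, by a long argument. The proof below uses
no computation of the homology of a mapping class group or a Torelli
group, no representation theory, and no spectral sequence.

It has three steps. First, a class $u\in H^2(\M_g;\V)$ comes from
intersection cohomology if it vanishes near each point $E\times JC$ of
$\Mtil_g$, where $E$ has genus one and $C$ has genus $g-1$. Second, the
Gysin sequence shows that $u$ vanishes there if it is zero on each
torus obtained by dragging the handle $E$ around a loop in $C$ and
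rotating the neck. Such a torus is given by two commuting mapping
classes: the Dehn twist $\tau$ about the neck and a bounding pair map
$f$. Third, we write $f$ as a product of genus one bounding pair maps
supported away from the handle. Each factor leaves untouched a genus
three subsurface containing the handle, and in the Torelli group of
that subsurface $\tau^2$ is a product of commutators. So twice the
torus is homologous to zero, whatever $V$ may be.

The first step, and the idea of viewing the stratum from the
Deligne--Mumford compactification, are Kabanov's. The statement about
$\tau^2$ is Johnson's \cite[Cor.~to Lem.~3]{johnson}. We include proofs
of both. Killing a torus by means of commutators in a centralizer is a
familiar device. Vladimirov \cite{vladimirov} shows that tori formed by
two separating twists have order at most two, and Holden \cite{holden}
uses a genus one bounding pair in a similar way in handlebody Torelli
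groups. In genus three our tori were studied by Hain
\cite{hain:kahler}, who found that they give cubic relations, and by
Gaifullin \cite{gaifullin}. What we add is the observation that
Kabanov's theorem comes down to these tori, and that they are torsion
for $g\ge5$.

The proof is complete at the end of Section \ref{sec:main}. Section
\ref{sec:hodge} is a supplement in which the hard Lefschetz theorem
replaces the third step. This gives the optimal range.

\begin{theoremvoid}
(cf.~Th.~\ref{thm:four}, Cor.~\ref{cor:purity}) The isomorphism in
degree two holds for all $g\ge4$. In this range, if the symplectic
local system $\V$ underlies a polarized variation of Hodge structure of
weight $r$, then $H^2(\M_g;\V)$ is pure of weight $r+2$.
\end{theoremvoid}

\section{Basic facts about mapping class groups}
\label{sec:mcg}

Let $S$ be a closed oriented surface of genus $g$, let $\Ga_g$ be its
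mapping class group, and let $T_g$ be the Torelli group, that is, the
kernel of the action on $H_1(S;\Z)$. The orbifold $\M_g$ is the
quotient of the contractible Teichm\"uller space by $\Ga_g$, so
$H^\bullet(\M_g;\V)=H^\bullet(\Ga_g;V)$. Since $T_g$ acts trivially on
$V$, a class $u\in H^2(\M_g;\V)$ restricts to a homomorphism
$$
u\colon H_2(T_g;\Z)\to V .
$$

Two commuting elements $x,y\in T_g$ define a homomorphism
$\Z^2\to T_g$. We write $\{x,y\}\in H_2(T_g;\Z)$ for the image of the
fundamental class of the torus. For fixed $y$, {\it the map
$x\mapsto\{x,y\}$ is a homomorphism on the centralizer $K$ of $y$ in
$T_g$}. Indeed, it is the composite
$$
K\to H_1(K)\to H_2(K\times\Z)\to H_2(T_g),
$$
where the second map is the cross product with the generator of
$H_1(\Z)$ and the third is induced by $(x,n)\mapsto xy^n$.

Let $\tau_c$ denote the Dehn twist about a simple closed curve $c$. It
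lies in $T_g$ if $c$ separates, and $\tau_a\tau_b^{-1}$ lies in $T_g$
if $a\cup b$ bounds a subsurface. Besides the classification of
surfaces we need two textbook facts.

\begin{enumerate}
\item[(a)] {\it The lantern relation} \cite[Prop.~5.1]{primer}. A
four-holed sphere with boundary curves $d,a_1,a_2,a_3$ contains curves
$b_1,b_2,b_3$ such that $d,a_i,b_i$ bound a pair of pants for each $i$,
and
$$
\tau_d=(\tau_{b_1}\tau_{a_1}^{-1})(\tau_{b_2}\tau_{a_2}^{-1})
(\tau_{b_3}\tau_{a_3}^{-1}).
$$
\item[(b)] {\it Pushing a point} \cite[Fact~4.7, Prop.~3.19]{primer}.
Pushing a marked point around a simple loop gives
$(\tau_a\tau_b^{-1})^{\pm1}$, where $a$ and $b$ bound an annular
neighborhood of the loop. If the marked point is replaced by a boundary
circle $d$, the lifts of a mapping class differ by powers of $\tau_d$.
\end{enumerate}

\begin{notation}
Fix a one-holed torus $A\subset S$, with boundary $d$. We call a pair
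$(a,b)$ of nonseparating curves {\it adjacent to $A$} if $a$, $b$ and
$d$ bound a pair of pants outside $A$.
\end{notation}

\section{The two compactifications}
\label{sec:comp}

In this section and the next, $g\ge3$. We regard the Deligne--Mumford
compactification $\Mbar_g$ as an orbifold, with boundary divisors
$\Delta_0,\dots,\Delta_{[g/2]}$. Sending a stable curve to the
polarized Jacobian of its normalization defines a proper surjection
$\alpha\colon\Mbar_g\to\Mtil_g$ \cite[p.~211]{knudsen}. It is the
identity on $\M_g$ and takes boundary to boundary. By counting the
moduli of the normalizations we see that $\alpha(\Delta_1)$ has
codimension two, and that the other $\alpha(\Delta_i)$ have codimension
three.

Let $D$ be the dense open part of $\Delta_1$ consisting of the curves
$E\cup_pC$, in which the origin of an elliptic curve $E$ is attached to
a point $p$ of a smooth curve $C$ of genus $g-1$. Then $\M_g\cup D$ is
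open in $\Mbar_g$, and $D$ is a smooth divisor in this orbifold. If the
node $xy=0$ is smoothed to $xy=t$, then $t$ is a coordinate transverse
to $D$, and the normal bundle of $D$ has fiber $T_0E\otimes T_pC$
\cite[Ch.~XI, \S3]{acg}. We denote its Euler class by $e$. The curves
in $\M_g\cup D$ have compact Jacobians, so $\V$ extends to a local
system on $\M_g\cup D$.

Fix $E$ and $C$, and put
$$
z=[E\times JC]\in\Mtil_g,\qquad
\iota\colon C\to D,\quad p\mapsto E\cup_pC .
$$
The fiber $F=\alpha^{-1}(z)$ is the image of $\iota$. To see this, note
that a curve in $F$ has a tree as its dual graph. By Torelli's theorem
and the unique decomposition of principally polarized abelian
varieties, its components of positive genus are $E$ and $C$. A rational
component would have valence at least three, and this would force a
third leaf, of positive genus.

Thus $F$ is the quotient of $C$ by the finite group
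$G=\Aut(E,0)\times\Aut C$. The local system $\iota^\ast\V$ is
constant, because the Jacobian does not vary with $p$. Hence
$\iota^\ast$ gives an isomorphism
\begin{equation}
\label{fiber}
H^k(F;\V)\cong H^k(C;V)^G .
\end{equation}

\begin{notation}
An orbifold local system determines a sheaf on the underlying variety,
by taking invariants under the finite stabilizers. We use the same
symbol for both. Over $\Q$ they have the same cohomology. The sheaf is
its own intersection complex, since locally it is a summand of the
direct image of a constant sheaf under a finite map from a manifold.
\end{notation}

\section{Residues along the codimension two stratum}
\label{sec:residue}

Here we find a criterion for a class $u\in H^2(\M_g;\V)$ to vanish near
$z$. For each open set $U\subset\M_g\cup D$ there is a Gysin sequence,
with coefficients in $\V$,
\begin{equation}
\label{gysin}
H^0(U\cap D)\to H^2(U)\to H^2(U-D)
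\xrightarrow{\Res} H^1(U\cap D)\to H^3(U).
\end{equation}
Its first and last maps, followed by restriction to $U\cap D$, are cup
product with $e$. Taking $U=\M_g\cup D$ we obtain $\Res u\in
H^1(D;\V)$, and hence
$$
\iota^\ast\Res u\in H^1(C;V)=\Hom(H_1(C;\Z),V).
$$

\begin{lemma}
\label{lem:local}
If $\iota^\ast\Res u=0$, then $u$ vanishes on $N\cap\M_g$ for some
neighborhood $N$ of $z$ in $\Mtil_g$.
\end{lemma}

\begin{proof}
As $\alpha$ is proper, the sets $U=\alpha^{-1}(N)$ form a basis of
neighborhoods of the compact set $F$. For small $N$ we have
$U\subset\M_g\cup D$ and $U-D=N\cap\M_g$. The direct limit of
\eqref{gysin} is therefore an exact sequence
$$
H^0(F;\V)\xrightarrow{\,e\,}H^2(F;\V)\to
\varinjlim_N H^2(N\cap\M_g;\V)\xrightarrow{\Res}H^1(F;\V).
$$
The class $\iota^\ast e$ is the Euler class of $TC$, which has degree
$4-2g\ne0$. By \eqref{fiber} the first map is bijective, so the last is
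injective. Again by \eqref{fiber}, the hypothesis says that the last
map kills the germ of $u$.
\end{proof}

\begin{lemma}
\label{lem:tube}
The value of $\iota^\ast\Res u$ on a nonseparating simple closed curve
$\gamma\subset C$ is $\pm u(\{\tau_d,\tau_a\tau_b^{-1}\})$, for a
suitable marking of a nearby smooth curve by $S$ and a pair $(a,b)$
adjacent to $A$.
\end{lemma}

\begin{proof}
Choose a coordinate $x$ at the origin of $E$. Since $TC$ is trivial
along $\gamma$, we can choose coordinates $y_p$ on $C$, centered at
$p\in\gamma$ and varying smoothly with $p$. Smoothing the node of
$E\cup_pC$ by $xy_p=t$ gives a map
$$
\gamma\times\{|t|\le\varepsilon\}\to\M_g\cup D .
$$
It agrees with $\iota$ at $t=0$, meets $D$ only there, and is
transverse to $D$. By naturality of the Gysin sequence, the value of
$\iota^\ast\Res u$ on $\gamma$ is, up to sign, the value of $u$ on the
torus $\gamma\times\{|t|=\varepsilon\}$.

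Identify one curve over this torus with $S$, so that the part coming
from $E$ is $A$. The monodromy around the $t$-circle is
$\tau_d^{\pm1}$. The monodromy around $\gamma$ is the identity on $A$,
and when $A$ is collapsed to a point it becomes the push of that point
around $\gamma$. By (b) it equals $(\tau_a\tau_b^{-1})^{\pm1}\tau_d^n$
for some $n$, where $(a,b)$ is adjacent to $A$. So the fundamental
group of the torus has a basis which maps to $\tau_d$ and
$\tau_a\tau_b^{-1}$.
\end{proof}

\section{Main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\V$ be a symplectic local system. The restriction map
$IH^k(\Mtil_g;\V)\to H^k(\M_g;\V)$ is bijective in each of the cases
$$
k=0,\ g\ge1;\qquad k=1,\ g\ge3;\qquad k=2,\ g\ge5 .
$$
\end{theorem}

We first prove two lemmas about the Torelli group. For a subsurface
$R\subset S$, let $T(R)$ be the group of those elements of $T_g$ which
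have a representative supported in $R$.

\begin{lemma}[Johnson]
\label{lem:johnson}
Let $R\subset S$ be a subsurface of genus three with one boundary
component, containing $A$ in its interior. Then $\tau_d^2$ lies in the
commutator subgroup of $T(R)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a pair adjacent to $A$ whose pair of pants lies in the
interior of $R$. Since $a$ is nonseparating, the curves $d,a,b$ cut $R$
into a one-holed torus, a pair of pants and a three-holed torus. The
same configuration appears in the double cover of a disk branched at
seven points, as the preimage of two nested circles enclosing three and
four of the points. By the classification of surfaces we may identify
the two configurations. The deck involution preserves $d$, exchanges
$a$ and $b$, and acts as $-1$ on $H_1(R)$. After an isotopy in a collar
of $\partial R$, it extends by the identity to $S$.

Any two diffeomorphisms supported in $R$ and acting as $-1$ on $H_1(R)$
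differ by an element of $T(R)$. So they all induce, by conjugation, one
and the same automorphism $\sigma$ of $H_1(T(R);\Z)$. By the previous
paragraph,
$$
\sigma[\tau_d]=[\tau_d],\qquad
\sigma[\tau_b\tau_a^{-1}]=-[\tau_b\tau_a^{-1}]
$$
for every such pair $(a,b)$.

The complement of $A$ in $R$ has genus two and two boundary components.
It is thus the union of two four-holed spheres, one meeting $d$ and the
other meeting $\partial R$, glued along three nonseparating curves
$a_1,a_2,a_3$. The lantern relation in the first sphere gives
$[\tau_d]=\sum_i[\tau_{b_i}\tau_{a_i}^{-1}]$, with each $(a_i,b_i)$
adjacent to $A$. Applying $\sigma$, we get $[\tau_d]=-[\tau_d]$.
\end{proof}

\begin{lemma}
\label{lem:torus}
If $g\ge5$ and $(a,b)$ is adjacent to $A$, then
$2\{\tau_d,\tau_a\tau_b^{-1}\}=0$ in $H_2(T_g;\Z)$.
\end{lemma}

\begin{proof}
The side of $a\cup b$ which does not contain $A$ is connected and has
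genus $g-2$. Choose disjoint curves $a=c_0,c_1,\dots,c_{g-2}=b$ cutting
it into two-holed tori $Q_1,\dots,Q_{g-2}$, with
$\partial Q_i=c_{i-1}\cup c_i$. The elements
$f_i=\tau_{c_{i-1}}\tau_{c_i}^{-1}$ lie in $T_g$ and commute with
$\tau_d$, and their product is $\tau_a\tau_b^{-1}$. Hence
$$
2\{\tau_d,\tau_a\tau_b^{-1}\}=\sum_{i=1}^{g-2}\{\tau_d^2,f_i\}.
$$
The complement of $Q_i$ in $S$ is connected, contains $A$, and has
genus $g-2\ge3$. So it contains a subsurface $R_i$ as in Lemma
\ref{lem:johnson}. The group $T(R_i)$ centralizes $f_i$, and therefore
$x\mapsto\{x,f_i\}$ is a homomorphism from $T(R_i)$ to an abelian
group. By Lemma \ref{lem:johnson} it kills $\tau_d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an algebraic Whitney stratification of $\Mtil_g$ adapted to $\V$
and to the boundary. Let $Z_m$ be the union of the boundary strata of
complex codimension $m\ge1$. Put $U_0=\M_g$ and $U_m=U_{m-1}\cup Z_m$,
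and let $j\colon U_{m-1}\to U_m$ be the inclusion. Let $\calS$ be the
intersection complex of $\V$, normalized to equal $\V$ on $\M_g$.

By Deligne's construction \cite[\S3]{gm}, near $Z_m$ the complex
$\calS$ is the truncation of $Rj_\ast j^\ast\calS$ to degrees less than
$m$. So on $U_m$ the cone of $\calS\to Rj_\ast j^\ast\calS$ is
supported on $Z_m$ and has no cohomology below degree $m$. In degree
$m$ its cohomology sheaf is $(R^mj_\ast j^\ast\calS)|_{Z_m}$. It
follows that
$$
IH^k(U_m;\V)\to IH^k(U_{m-1};\V)
$$
is bijective for $k<m$. For $k=m$ it is injective, and its image
consists of the classes whose germs vanish at all points of $Z_m$.

This settles $k=0$. If $g\ge3$, then by Section \ref{sec:comp} the set
$Z_1$ is empty, which settles $k=1$. After refining the stratification
we may also assume that $Z_2\subset\alpha(D)$. For $k=2$ it thus
remains to show that every $u\in H^2(\M_g;\V)$ vanishes near every
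point $z=[E\times JC]$.

Let $g\ge5$. Since $V$ has no torsion, Lemmas \ref{lem:tube} and
\ref{lem:torus} show that $\iota^\ast\Res u$ is zero on every
nonseparating simple closed curve in $C$. These curves generate
$H_1(C;\Z)$. So $\iota^\ast\Res u=0$, and Lemma \ref{lem:local}
applies.
\end{proof}

\section{Hodge theory}
\label{sec:hodge}

Nothing above depends on this section. Here we prove
$\iota^\ast\Res u=0$ in a second way, which also works in genus four.
We use two classical theorems.

\begin{enumerate}
\item[(c)] If $Y\to B$ is a non-isotrivial family of smooth curves of
genus at least two over a smooth connected projective curve, then
$\omega_{Y/B}$ is ample (Arakelov \cite{arakelov}).
\item[(d)] If $\W$ is a polarizable variation of Hodge structure on a
smooth projective surface $Y$, then cup product with an ample class
maps $H^1(Y;\W)$ isomorphically onto $H^3(Y;\W)$ (Deligne; see
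\cite[\S2]{zucker}, \cite[Lem.~2.6]{simpson}).
\end{enumerate}

\begin{theorem}
\label{thm:four}
For $g\ge4$ and every symplectic local system $\V$, the map
$IH^2(\Mtil_g;\V)\to H^2(\M_g;\V)$ is bijective.
\end{theorem}

\begin{proof}
We may assume that $V$ is irreducible, so that $\V$ underlies a
polarizable variation of Hodge structure on $\M_g\cup D$. As in the
proof of Theorem \ref{thm:main}, it is enough to show that
$\iota^\ast\Res u=0$ for all $u$, $E$ and $C$.

Since $g-1\ge3$, the boundary of $\Mtil_{g-1}$ has codimension two.
Cutting by general hyperplanes through $[C]$, we find a complete
irreducible curve in $\M_{g-1}$ through $[C]$. Normalizing a component
of its preimage in the level three cover gives a family $Y\to B$ as in
(c), with $C$ as one of its fibers.

Attaching $E$ at a variable point of $Y$ extends $\iota$ to a map
$Y\to D$. It pulls $-e$ back to $c_1(\omega_{Y/B})$, which is ample.
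Exactness of \eqref{gysin} gives $e\cup\Res u=0$. By (d) the pull-back
of $\Res u$ to $Y$ vanishes, and hence so does its pull-back to $C$.
\end{proof}

Purity now follows as in \cite{kabanov}.

\begin{corollary}
\label{cor:purity}
Let $g\ge4$, and suppose that the symplectic local system $\V$
underlies a polarized variation of Hodge structure of weight $r$. Then
$H^2(\M_g;\V)$ is pure of weight $r+2$.
\end{corollary}

\begin{proof}
By Saito's theory \cite{saito}, the isomorphism of Theorem
\ref{thm:four} respects mixed Hodge structures, and its source is pure
of weight $r+2$ because $\Mtil_g$ is projective.
\end{proof}

\begin{remark}
The bound $g\ge4$ is sharp. Hain \cite{hain:kahler} showed that the Lie
algebra $\mathfrak u_3$ of the prounipotent radical of the relative
completion of $\Ga_3$ requires cubic relations, and that
$(H^2(\mathfrak u_3)\otimes V)^{\Symp_6}$ embeds in $H^2(\M_3;\V)$ as
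a mixed Hodge structure. So the weight $r+3$ occurs in $H^2(\M_3;\V)$
for some $V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arakelov}
S.~Arakelov,
Families of algebraic curves with fixed degeneracies,
{\it Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971), 1269--1293.

\bibitem{acg}
E.~Arbarello, M.~Cornalba, P.~Griffiths,
{\it Geometry of Algebraic Curves II},
Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{primer}
B.~Farb, D.~Margalit,
{\it A Primer on Mapping Class Groups},
Princeton University Press, 2012.

\bibitem{gaifullin}
A.~Gaifullin,
Finite generation of the second homology group of the genus three
Torelli group, preprint, 2026, arXiv:2611.20353.

\bibitem{gm}
M.~Goresky, R.~MacPherson,
Intersection homology II,
{\it Invent. Math.} 72 (1983), 77--129.

\bibitem{hain:lietor}
R.~Hain,
Infinitesimal presentations of the Torelli groups,
{\it J. Amer. Math. Soc.} 10 (1997), 597--651.

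\bibitem{hain:kahler}
R.~Hain,
Genus 3 mapping class groups are not K\"ahler,
{\it J. Topol.} 8 (2015), 213--246.

\bibitem{holden}
A.~Holden,
Johnson homomorphisms and the second rational cohomology of handlebody
Torelli groups, preprint, 2025, arXiv:2509.03742.

\bibitem{johnson}
D.~Johnson,
The structure of the Torelli group III: the abelianization of
$\mathcal I$, {\it Topology} 24 (1985), 127--144.

\bibitem{kabanov}
A.~Kabanov,
The second cohomology with symplectic coefficients of the moduli space
of smooth projective curves,
{\it Compositio Math.} 110 (1998), 163--186.

\bibitem{knudsen}
F.~Knudsen,
The projectivity of the moduli space of stable curves III,
{\it Math. Scand.} 52 (1983), 200--212.

\bibitem{minahan:putman}
D.~Minahan, A.~Putman,
The second rational homology of the Torelli group,
preprint, 2025, arXiv:2504.00211.

\bibitem{saito}
M.~Saito,
Mixed Hodge modules,
{\it Publ. RIMS} 26 (1990), 221--333.

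\bibitem{simpson}
C.~Simpson,
Higgs bundles and local systems,
{\it Publ. Math. I.H.E.S.} 75 (1992), 5--95.

\bibitem{vladimirov}
A.~Vladimirov,
On torsion in the homology of the Torelli group,
preprint, 2025, arXiv:2510.25728.

\bibitem{zucker}
S.~Zucker,
Hodge theory with degenerating coefficients: $L_2$ cohomology in the
Poincar\'e metric, {\it Ann. of Math.} 109 (1979), 415--476.

\end{thebibliography}
\end{document}
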